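\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{{\noindent \bf Proof. }}{\hfill $\Box$\vskip2mm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{center}
\textbf{\Large Necessity of the Derivative Structure for Uniqueness in $L^2$ for Active Scalars}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{120mm}
\small \textbf{Abstract.}
We consider active scalar equations with diffusion in the plane, where the velocity is any smooth homogeneous Fourier multiplier of order zero applied to the scalar. We prove that mild solutions are unique in the scale critical class $C([0,T];L^2)$ if and only if the multiplier is odd. This is exactly the case in which the nonlinear term is a second-order derivative, as it is for SQG. For every other multiplier, including that of the porous media equation, each datum in $L^2$ has infinitely many mild solutions, and uniqueness in $C([0,T];\dot B^0_{2,q})$ holds only for $q=1$. We also obtain nonzero stationary $L^2$ solutions of the unforced porous media equation with diffusion on the torus.
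\end{minipage}
\end{center}

\section{Introduction}

We study the equation
\begin{equation}\label{eq}
\partial_t\theta-\Delta\theta+\nabla\cdot(\theta u)=0,\qquad u=m(D)\theta,\qquad x\in\R^2,
\end{equation}
for a real function $\theta$. Throughout the paper, $m\in C^\infty(\R^2\setminus\{0\};\mathbb C^2)$ is homogeneous of degree zero and $m(-\xi)=\overline{m(\xi)}$, so that $u$ is real. We do not require $\nabla\cdot u=0$.

The first example is the surface quasi-geostrophic (SQG) equation,
\[
m(\xi)=\frac{i\xi^\perp}{|\xi|},\qquad \xi^\perp=(-\xi_2,\xi_1).
\]
The second is the incompressible porous media (IPM) equation, which describes convection under Darcy's law,
\[
m(\xi)=\frac{(\xi_1\xi_2,-\xi_1^2)}{|\xi|^2}.
\]
The third is the scalar Burgers equation, $m(\xi)=(1/2,0)$. All three have the scaling $\theta\mapsto\lambda\theta(\lambda^2t,\lambda x)$, and $L^2$ is the critical Lebesgue space. We write
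\[
B(f,g):=\frac12\big(f\,m(D)g+g\,m(D)f\big),\qquad e(\xi):=\operatorname{Re}m(\xi).
\]
The function $e$ is the even part of $m$. By the Plancherel theorem,
\begin{equation}\label{mean}
\int_{\R^2}B(f,f)\dd x=\frac1{(2\pi)^2}\int_{\R^2}e(\xi)|\hat f(\xi)|^2\dd\xi
\quad\text{for real } f\in L^2 .
\end{equation}

If $\theta\in L^2$, H\"older's inequality places the flux $B(\theta,\theta)$ only in $L^1$, where the usual proofs of uniqueness break down. For SQG the symbol is odd and the flux is itself a derivative. Iwabuchi and Ueda \cite{IU} used this structure to prove uniqueness in $C([0,T];L^2(\R^2))$, and Iwabuchi \cite{Iw} obtained both the structure and the uniqueness on smooth bounded domains. It is natural to ask whether the structure is only a tool in these proofs, or whether uniqueness is false without it. We show that uniqueness is false for every multiplier that lacks it.

The results are stated in subsections~\ref{sub:1} and~\ref{sub:2}. Section~\ref{sec:2} contains linear estimates and the traveling waves used as building blocks. Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:5} contain the proofs of the three theorems.

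\subsection{Bilinear Estimate}\label{sub:1}

We first make precise what is meant by the derivative structure.

\begin{thm}\label{thm:1}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $m$ is odd, that is, $e\equiv0$.
\item[(b)] $\|B(f,g)\|_{\dot H^{-1}}\le C\|f\|_{L^2}\|g\|_{L^2}$ for all $f,g\in L^2$.
\item[(c)] $\|B(f,g)\|_{H^{-1}}\le C\|f\|_{L^2}\|g\|_{L^2}$ for all $f,g\in L^2$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark. }
Condition (b) says that $\nabla\cdot(\theta u)$ is a sum of second-order derivatives of $L^2$ functions, with a quadratic bound. The implication from (a) to (b) follows directly from the commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}, and we claim no novelty for it. See \cite{Ma} for the use of this commutator for SQG.

\subsection{Uniqueness and Non-uniqueness}\label{sub:2}

For a vector field $F$ we set
\[
\D F(t):=\int_0^te^{(t-t')\Delta}\nabla\cdot F(t')\dd t' .
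\]
The integral converges in $L^1$ when $F\in C([0,T];L^1)$.

\vskip2mm
\noindent{\bf Definition. }
A real function $\theta\in C([0,T];L^2)$ is a mild solution of \eqref{eq} with datum $\theta_0\in L^2$ if
$\theta(t)=e^{t\Delta}\theta_0-\D B(\theta,\theta)(t)$ for all $t\in[0,T]$.
We call it regular if it also belongs to $C((0,T];L^3)$.
\vskip2mm

Kato's fixed point argument \cite{Ka} gives a regular mild solution on some interval $[0,T]$ for every $\theta_0\in L^2$. Our main result is the following.

\begin{thm}\label{thm:2}
Mild solutions of \eqref{eq} are unique in $C([0,T];L^2)$ if and only if $m$ is odd. More precisely:
\begin{enumerate}
\item If $m$ is odd, two mild solutions with the same datum coincide.
\item Suppose that $m$ is not odd. Let $\bar\theta$ be any regular mild solution on $[0,T]$, and let $0<t_0<T$ and $\varepsilon>0$. Then there is a mild solution $\theta$ on $[0,T]$ such that $\theta=\bar\theta$ on $[0,t_0]$,
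\[
0<\|\theta-\bar\theta\|_{L^\infty(0,T;L^2)}\le\varepsilon,
\qquad
\theta-\bar\theta\in\bigcap_{q>1}C([0,T];\dot B^0_{2,q}).
\]
\end{enumerate}
\end{thm}

Letting $\varepsilon\to0$ in (2), we see that every datum in $L^2$, including zero, has infinitely many mild solutions. This applies to the IPM and Burgers equations. It also applies to the sum of the SQG symbol and any nonzero multiple of the IPM symbol. Hence uniqueness for SQG is destroyed by arbitrarily small divergence-free perturbations of the constitutive law. The range of $q$ in (2) is optimal.

\begin{cor}\label{cor}
Suppose that $m$ is not odd, and let $1\le q\le2$. Mild solutions are unique in $C([0,T];\dot B^0_{2,q})$ if and only if $q=1$.
\end{cor}

Under an explicit condition on $m$, there are even stationary examples. We state this on $\mathbb T^2=(\R/2\pi\Z)^2$, where $m(D)$ acts on functions of mean zero.

\begin{thm}\label{thm:3}
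Suppose that there are $p\in\R^2\setminus\{0\}$ and $\nu\ne0$ such that
\begin{equation}\label{cond}
\int_{S^1}e(\omega)(\omega\cdot p)^2\dd\omega=\nu p .
\end{equation}
Then there are nonzero real functions $\theta\in L^2(\mathbb T^2)$, of mean zero and of arbitrarily small norm, such that $-\Delta\theta+\nabla\cdot(\theta\,m(D)\theta)=0$ in the sense of distributions.
\end{thm}

Condition \eqref{cond} holds for IPM with $p=(0,1)$ and $\nu=-\pi/4$, and for the Burgers equation with $p=(1,0)$ and $\nu=\pi/2$. For these two equations, the energy identity shows that zero is the only smooth stationary solution of mean zero.

\vskip2mm

We now discuss earlier work. For the Navier--Stokes equations in dimension $d\ge3$, uniqueness in $C([0,T];L^d)$ is classical; see Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}, Monniaux \cite{Mo} and Lions and Masmoudi \cite{LM}. In that case the flux lies in $L^{d/2}$ with $d/2>1$, and no cancellation is needed. In two dimensions, Cheskidov and Luo \cite{CL} proved non-uniqueness in $C([0,T];L^p)$ for $p<2$. Recent work on the two-dimensional Navier--Stokes equations in critical spaces includes \cite{Fu,Ra,FE}. That system is not of the form \eqref{eq}, and we make no claim about it.

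For inviscid active scalars, the even part of the symbol drives the convex integration constructions of C\'ordoba, Faraco and Gancedo \cite{CFG}, Shvydkoy \cite{Sh} and Isett and Vicol \cite{IV}. With dissipation, Gismondi \cite{Gi} constructed nontrivial integrable stationary weak solutions for non-odd multipliers. Theorems~\ref{thm:2} and~\ref{thm:3} concern the scale critical space $L^2$ with the full Laplacian. To our knowledge, no failure of uniqueness for \eqref{eq} was known in this class. The closest analogue is the equation $\partial_tf-\Delta f=|f|^{2/(d-2)}f$ in $L^{d/(d-2)}$, whose nonlinear term also lies only in $L^1$. There, non-uniqueness comes from stationary solutions with a logarithmically weakened singularity (Ni and Sacks \cite{NS}, Terraneo \cite{Te}). The solutions in Theorem~\ref{thm:3} are of this type. We do not determine whether \eqref{cond} is necessary, and we do not treat domains with boundary.

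\vskip2mm

Let us explain the proof of Theorem~\ref{thm:2}~(2). We add a source $\nabla\cdot(p\rho)$ to the equation, where $p\in\R^2$ and $\rho(t)\ge0$ has mass at most one. We then replace $\rho$ by a single bump of width $\lambda^{-1}$, which moves with speed $\lambda$ and reproduces $\rho$ on average in time. Concentrated moving building blocks are familiar from the work of Buckmaster and Vicol \cite{BV} and of Bru\`e, Colombo and Kumar \cite{BCK}. Here the bump carries an exact traveling wave of the forced diffusive equation, whose $L^2$ norm is $O(|p|)$.

By \eqref{mean}, the wave has a mean flux of order $|p|^2$ when $m$ is not odd. For suitable directions this flux does part of the work of the source, so that $|p|$ can be lowered to $|p|-c|p|^2$. The gain is small, but after $n$ steps it gives $|p_n|\simeq1/n$. Thus the source tends to zero. The waves live at separated frequencies, and their sum converges in $L^2$ because $\sum n^{-2}<\infty$.

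\section{Preliminaries}\label{sec:2}

\subsection{Besov Spaces and a Perturbation Lemma}

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\dd x$. Let $\phi_j(\xi)=\phi(2^{-j}|\xi|)$, $j\in\Z$, be a smooth dyadic partition of unity with $\operatorname{supp}\phi\subset[1/2,2]$. The Besov norms are
\[
\|f\|_{\dot B^s_{2,q}}=\big\|\{2^{js}\|\phi_j(D)f\|_{L^2}\}_{j\in\Z}\big\|_{\ell^q}.
\]
We abbreviate $L^a(0,T;X)$ to $L^aX$. The operator $m(D)$ is bounded on $L^r$ for $1<r<\infty$. Hence $B$ maps $L^2\times L^3$ to $L^{6/5}$, $L^3\times L^3$ to $L^{3/2}$, and $H^1\times H^1$ to $L^1\cap L^2$. We use the standard smoothing estimates
\begin{equation}\label{heat}
\begin{split}
\|e^{t\Delta}\nabla\cdot F\|_{L^3}&\le Ct^{-5/6}\|F\|_{L^{3/2}},\\
\|e^{t\Delta}\nabla\cdot F\|_{\dot B^0_{2,1}}&\le Ct^{-1/r}\|F\|_{L^r},\qquad 1\le r\le2 .
\end{split}
\end{equation}
Maximal regularity for the heat equation (see \cite[Chapter 7]{LR}) states that $\nabla^2(\partial_t-\Delta)^{-1}$ is bounded on $L^aL^r$ for $1<a,r<\infty$. The same holds for $\nabla^2(\partial_t-\Delta+\kappa)^{-1}$ uniformly in $\kappa\ge0$, because $\kappa(\partial_t-\Delta+\kappa)^{-1}$ has norm at most one. With the Sobolev inequality, this gives
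\begin{equation}\label{max}
\|e^{-\kappa t}\D F\|_{L^{24}L^3}\le C\|e^{-\kappa t}F\|_{L^{24}L^{6/5}},
\end{equation}
where $C$ is independent of $\kappa$ and $T$.

\begin{lem}\label{lem:pert}
There is $\varepsilon_0>0$, depending only on $m$, with the following property. For all $K,T>0$ there are $\delta,C_K>0$ such that, if $U_1,U_2\in C([0,T];L^2\cap L^3)$ and $G\in L^\infty(L^{6/5}\cap L^{3/2})$ satisfy
\[
\|U_1\|_{L^\infty L^3}\le K,\qquad\|U_2\|_{L^\infty L^2}\le\varepsilon_0,\qquad\|G\|_{L^\infty L^{6/5}}\le\delta,
\]
then the equation
\begin{equation}\label{zeq}
z=-\D\big(2B(U_1+U_2,z)+B(z,z)+G\big)
\end{equation}
has a solution $z\in C([0,T];\dot B^0_{2,1}\cap L^3)$ with
$\|z\|_{L^\infty\dot B^0_{2,1}}\le C_K\|G\|_{L^\infty L^{6/5}}$.
\end{lem}

\begin{pf}
Let $\|z\|_*=\|e^{-\kappa t}z\|_{L^{24}L^3}$. By \eqref{heat} and \eqref{max},
\[
\|2\D B(U_1+U_2,z)\|_*\le C(K\kappa^{-1/6}+\varepsilon_0)\|z\|_* .
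\]
We fix $\varepsilon_0$ and then $\kappa$ so that the factor on the right is at most $1/2$. Since $t^{-5/6}\in L^{12/11}(0,T)$, the operator $\D$ maps $L^{12}L^{3/2}$ boundedly to $C([0,T];L^3)$. Therefore $\|\D B(z,z')\|_*\le C_{\kappa,T}\|z\|_*\|z'\|_*$. For small $\delta$, the contraction principle gives a solution with $\|z\|_*\le C_T\|G\|_{L^\infty L^{6/5}}$.

The norms of $B(U_1,z)$ and $B(z,z)$ in $L^{12}L^{3/2}$, and those of $B(U_2,z)$ and $G$ in $L^{12}L^{6/5}$, are then at most a constant times $\|G\|_{L^\infty L^{6/5}}$. The second estimate in \eqref{heat} gives the continuity and the bound in $\dot B^0_{2,1}$. All four terms belong to $L^{12}L^{3/2}$, so $z\in C([0,T];L^3)$.
\end{pf}

\subsection{Traveling Waves and Their Mean Flux}

Fix a radial function $\zeta\in C_0^\infty(\R^2)$ with $\zeta\ge0$ and $\int\zeta=1$. For $v\in S^1$ and $p\in\R^2$ we consider
\[
-v\cdot\nabla\Theta-\Delta\Theta+\nabla\cdot B(\Theta,\Theta)=\nabla\cdot(p\zeta).
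\]
We write this equation as $\Theta=A_v\big(p\zeta-B(\Theta,\Theta)\big)$, where
\[
\widehat{A_vF}(\xi)=a_v(\xi)\cdot\hat F(\xi),\qquad a_v(\xi)=\frac{i\xi}{|\xi|^2-iv\cdot\xi}.
\]
If $r=|\xi|$ and $\alpha$ is the angle between $\xi$ and $v$, the Poisson kernel expansion gives
\begin{equation}\label{poisson}
|a_v(\xi)|^2=\frac1{r^2+\cos^2\alpha}
=\frac1{r\sqrt{1+r^2}}\sum_{k\in\Z}(-1)^k\big(\sqrt{1+r^2}-r\big)^{2|k|}e^{2ik\alpha}.
\end{equation}
In particular $\int_{|\xi|\le R}|a_v|^2\dd\xi\le2\pi R$. This integral would diverge for $v=0$. Since also $|a_v(\xi)|\le|\xi|^{-1}$, we obtain
\[
\|A_vF\|_{H^1}+\sup_{j\in\Z}2^{|j|/2}\|\phi_j(D)A_vF\|_{L^2}\le C\|F\|_{L^1\cap L^2}.
\]
By the implicit function theorem, for small $|p|$ there is a real solution $\Theta_v(p)\in H^1$ that depends smoothly on $p$ and satisfies
\begin{equation}\label{wave}
\|\Theta_v(p)-A_v(p\zeta)\|_{H^1}\le C|p|^2,\qquad
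\|\phi_j(D)\Theta_v(p)\|_{L^2}\le C|p|\,2^{-|j|/2}.
\end{equation}
The total flux and its integral are denoted by
\[
F_v(p):=p\zeta-B(\Theta_v(p),\Theta_v(p)),\qquad \Phi_v(p):=\int_{\R^2}F_v(p)\dd x .
\]
The map $p\mapsto F_v(p)\in L^1\cap L^2$ is smooth, and $\Theta_v(p)=A_vF_v(p)$.

Let $\mathcal E\subset\R^2$ be the linear span of the values of $e$. By \eqref{mean} and \eqref{wave},
\begin{equation}\label{Phi}
\Phi_v(p)-p\in\mathcal E,\qquad\Phi_v(p)=p-Q_v(p)+O(|p|^3),
\end{equation}
where
\[
Q_v(p)=\int_{S^1}e(\omega)(\omega\cdot p)^2\,W(v\cdot\omega)\dd\omega,\qquad
W(c)=\frac1{(2\pi)^2}\int_0^\infty\frac{|\hat\zeta(r)|^2\,r}{r^2+c^2}\dd r .
\]

The next lemma shows that a suitable mixture of waves amplifies a source without changing its direction.

\begin{lem}\label{lem:amp}
Suppose that $m$ is not odd. There are $p_*\in\R^2\setminus\{0\}$, directions $v_1,\dots,v_J\in S^1$ and $c_0,\sigma_0>0$ with the following property. If $0<\sigma'\le\sigma_0$ and $0<\sigma\le\sigma'+c_0\sigma'^2$, then there are $\chi\in C_0^\infty(0,1)$ with $0\le\chi\le1$, and $\mu_k\ge0$ with $\sum_k\mu_k\le1$, such that
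\begin{equation}\label{amp}
\sum_{k=1}^J\mu_k\int_0^1\Phi_{v_k}\big(\chi(s)\sigma'p_*\big)\dd s=\sigma p_* .
\end{equation}
\end{lem}

\begin{pf}
Let $q_\omega(p)=e(\omega)(\omega\cdot p)^2$, and let $\mathcal V$ be the span of $\{q_\omega\}_{\omega\in S^1}$ in the finite-dimensional space of quadratic maps of $\R^2$. Each $Q_v$ belongs to $\mathcal V$. We claim that the $Q_v$ span $\mathcal V$.

Let $L$ be a linear functional with $L(Q_v)=0$ for all $v$. Then the even continuous function $\omega\mapsto L(q_\omega)$ has zero convolution with $W(\cos\alpha)$ on the circle. By \eqref{poisson}, $W(\cos\alpha)$ is integrable, and its Fourier coefficient of order $2k$ is nonzero, with sign $(-1)^k$. Hence $L(q_\omega)=0$ for all $\omega$, which proves the claim. We choose $v_1,\dots,v_J$ so that $Q_{v_1},\dots,Q_{v_J}$ is a basis of $\mathcal V$.

Next we find $Q=\sum_k\alpha_kQ_{v_k}$ with all $\alpha_k>0$, and $p\in\mathcal E\setminus\{0\}$, such that $Q(p)=\nu p$ with $\nu\ne0$.

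$\bullet$ \underline{The case $\dim\mathcal E=1$}. Let $p$ span $\mathcal E$. Since $q_\omega(p)\neq0$ for some $\omega$, the linear map $Q\mapsto Q(p)\in\R p$ is not zero on $\mathcal V$. It is therefore nonzero somewhere on the open set $\{\alpha_k>0\text{ for all }k\}$.

$\bullet$ \underline{The case $\dim\mathcal E=2$}. Take $\omega_1,\omega_2$ with $e(\omega_1),e(\omega_2)$ linearly independent. Then $\omega_1\ne\pm\omega_2$, and $q_{\omega_1}+q_{\omega_2}$ has no zero in $\mathbb C^2\setminus\{0\}$. Thus the resultant of the two components of $Q$ is a nonzero polynomial on $\mathcal V$. We can therefore choose all $\alpha_k>0$ so that $Q$ has no nontrivial zero. The function $p\mapsto p^\perp\cdot Q(p)$ is odd, so it vanishes at some $p\in S^1$. At this point $Q(p)=\nu p$ with $\nu\ne0$.

In both cases we put $p_*=-p/\nu\in\mathcal E$, so that
\[
p_*=\sum_k\alpha_k\big(-Q_{v_k}(p_*)\big).
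\]
The span of the vectors $Q_{v_k}(p_*)$ contains $e(\omega)$ whenever $\omega\cdot p_*\ne0$. By continuity it equals $\mathcal E$.

Given $\sigma'$, choose $\chi$ with $\int_0^1(1-\chi)\dd s\le\sigma'^2$. By \eqref{Phi},
\[
\int_0^1\Phi_{v_k}(\chi\sigma'p_*)\dd s=\sigma'p_*+\sigma'^2b_k,\qquad
b_k\in\mathcal E,\quad b_k=-Q_{v_k}(p_*)+O(\sigma').
\]
For small $\sigma'$ we can thus write $p_*=\sum_k\alpha_k'b_k$ with $0<\alpha_k'\le2\alpha_k$. Let $c=1/\sum_k\alpha_k'$ and $c_0=1/(2\sum_k\alpha_k)$, so that $c\ge c_0$. With the weights $c\alpha'_k$, whose sum is one, the left side of \eqref{amp} equals $(\sigma'+c\sigma'^2)p_*$. It remains to multiply these weights by $\sigma/(\sigma'+c\sigma'^2)\le1$.
\end{pf}

We decrease $\sigma_0$, if necessary, so that $\|\Theta_v(\sigma p_*)\|_{L^2}\le\varepsilon_0$ for $0\le\sigma\le\sigma_0$.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

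Suppose that $m$ is odd. Each component of $m(D)$ is then a skew-adjoint Calder\'on--Zygmund operator, and for $\varphi\in\mathcal S(\R^2)$,
\[
2\int B(f,g)\varphi\dd x=\int f\,\big(\varphi\,m(D)g-m(D)(\varphi g)\big)\dd x .
\]
By \cite{CRW}, the commutator of $m(D)$ with multiplication by $\varphi$ has norm at most $C\|\varphi\|_{BMO}$ on $L^2$. In two dimensions $\|\varphi\|_{BMO}\le C\|\nabla\varphi\|_{L^2}$, and (b) follows by duality. Clearly (b) implies (c).

Suppose that $m$ is not odd. By \eqref{mean} there is a real $f\in L^2$ with $b:=\int B(f,f)\dd x\ne0$. The functions $f_\lambda=\lambda f(\lambda\,\cdot)$ have the same $L^2$ norm, and $B(f_\lambda,f_\lambda)\to b\,\delta_0$ in distributions as $\lambda\to\infty$. If (c) held, the Dirac mass would belong to $H^{-1}(\R^2)$, which is false. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

We begin with the inductive step for part (2). A function $\rho\in C_0^\infty((0,T)\times\R^2)$ is called a density if $\rho\ge0$ and $\int\rho(t,x)\dd x\le1$ for every $t$. We say that $\theta\in C([0,T];L^2\cap L^3)$ is a solution with source $S$ if
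\begin{equation}\label{forced}
\theta=e^{t\Delta}\theta(0)+\D\big(S-B(\theta,\theta)\big).
\end{equation}

\begin{prop}\label{prop}
Suppose that $m$ is not odd, and let $p_*,\sigma,\sigma'$ be as in Lemma~\ref{lem:amp}. Let $\rho$ be a density, and let $\theta$ be a solution with source $\sigma p_*\rho$. For every $\eta>0$ there are arbitrarily large integers $l$ with the following property. There are a density $\rho'$ and a solution $\theta'=\theta+w+r$ with source $\sigma'p_*\rho'$ such that $\theta'(0)=\theta(0)$, $w,r\in C([0,T];\dot B^0_{2,1})$, and
\begin{equation}\label{step}
\|r\|_{L^\infty\dot B^0_{2,1}}\le\eta,\qquad
\|\phi_j(D)w\|_{L^\infty L^2}\le C_*\sigma'\,2^{-|j-l|/2}\quad(j\in\Z).
\end{equation}
The constant $C_*$ depends only on $m$.
\end{prop}

\begin{pf}
Put $p=\sigma p_*$ and $p'=\sigma'p_*$, and take $\chi$ and $\mu_k$ from Lemma~\ref{lem:amp}. We use two parameters, $0<h\le1$ and $\lambda=2^l\ge1$, and set $\tau=h/\lambda$. We will first fix $h$ small and then take $\lambda$ large.

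\vskip2mm
\noindent{\bf Step 1. The path of the source.}
Consider the slots $I_n=[n\tau,(n+1)\tau]$ contained in $[0,T]$. We select some of them, called active, and give each active slot a point $x_n$ in a fixed bounded set and an index $k_n\in\{1,\dots,J\}$. We arrange that
\begin{equation}\label{equi}
\tau\sum_{n\ \rm active}\varphi(n\tau,x_n,k_n)\longrightarrow
\sum_k\mu_k\int_0^T\!\!\int_{\R^2}\varphi(t,x,k)\rho(t,x)\dd x\dd t
\end{equation}
as $\tau\to0$, for every continuous $\varphi$.

To do this, group the slots into consecutive blocks $I$ of length comparable to $\tau^{1/4}$. Cover the spatial support of $\rho$ by disjoint squares $P$ of side $\tau^{1/4}$. For each triple $(I,P,k)$, assign the center of $P$ and the index $k$ to $\lfloor\tau^{-1}\mu_k\int_I\int_P\rho\rfloor$ slots of $I$, using no slot twice. There are enough slots because $\sum_k\mu_k\le1$ and $\int\rho(t)\dd x\le1$. The number of triples is $O(\tau^{-3/4})$, so the total mass lost by rounding is $O(\tau^{1/4})$. This proves \eqref{equi}.

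On an active slot $I_n$ we write $s=(t-n\tau)/\tau$, $v=v_{k_n}$ and $X(t)=x_n+hsv$. Note that $\dot X=\lambda v$. With $y=\lambda(x-X(t))$ we define
\[
\rho'=\chi(s)\lambda^2\zeta(y),\qquad
w=\lambda\,\Theta_v(\chi(s)p')(y),\qquad
F=\lambda^2F_v(\chi(s)p')(y).
\]
At all other times these functions are zero. They vanish near the ends of each slot. Hence $\rho'$ is a density and $w\in C([0,T];H^1\cap\dot B^0_{2,1})$. By scaling and \eqref{wave}, the function $w$ satisfies \eqref{step}, and
\begin{equation}\label{F}
\|w\|_{L^\infty L^2}\le\varepsilon_0,\qquad F=p'\rho'-B(w,w).
\end{equation}

\vskip2mm
\noindent{\bf Step 2. Averaging.}
Let $Z=\dot B^0_{2,1}\cap\dot B^{1/3}_{2,1}$, which embeds in $L^2\cap L^3$, and define
\[
E:=\D F-w-\D(p\rho)\in C([0,T];Z).
\]
We claim that
\begin{equation}\label{E}
\lim_{h\to0}\ \limsup_{\lambda\to\infty}\|E\|_{L^\infty Z}=0 .
\end{equation}
In this step constants may depend on $\chi$, $\rho$ and $T$, but not on $h$ or $\lambda$. On an active slot,
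\[
\hat F(t,\xi)=e^{-i\xi\cdot X(t)}f(s,\xi),\qquad
\hat w(t,\xi)=\frac{i\xi\cdot\hat F(t,\xi)}{|\xi|^2-i\lambda v\cdot\xi},
\]
where $f(s,\xi)$ is the Fourier transform of $F_v(\chi(s)p')$ evaluated at $\xi/\lambda$. Since $F_v$ is smooth with values in $L^1$, we have $|f|+|\partial_sf|\le C$. Differentiating in time, we get
\[
(\partial_t+|\xi|^2)\hat w=i\xi\cdot\hat F+g,\qquad
g=\frac{e^{-i\xi\cdot X}}{\tau}\,\frac{i\xi\cdot\partial_sf}{|\xi|^2-i\lambda v\cdot\xi},
\]
with $g=0$ outside the active slots. Let $d(\xi)=\min_k|v_k\cdot\xi|$. Since $\tau\lambda=h$, we have $|g|\le C|\xi|/(h\,d(\xi))$.

Put $Y=\D F-w$. Then $\hat Y=-\int_0^te^{-(t-t')|\xi|^2}g\dd t'$. Moreover, $|\hat w|$ and $|\widehat{\D F}|$ are each at most $C/|\xi|$. These two facts give the first of the bounds
\begin{equation}\label{dom}
\sup_t|\hat Y(t,\xi)|\le
\begin{cases}
\dfrac C{|\xi|}\min\Big\{1,\dfrac1{h\,d(\xi)}\Big\},&|\xi|\ge1,\\[3mm]
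C|\xi|+C\sum_k|a_{v_k}(\xi)|,&|\xi|\le1.
\end{cases}
\end{equation}
The second follows from $|\widehat{\D F}|\le CT|\xi|$ and $\lambda\ge1$. The right side of \eqref{dom} does not depend on $\lambda$. Its $L^2$ norm over $2^{j-1}\le|\xi|\le2^{j+1}$ is at most $Ch^{-1/2}2^{-|j|/2}$, which is summable against the weight $1+2^{j/3}$.

Now fix $h$, fix $\xi$ with $d(\xi)\ne0$, and let $\lambda\to\infty$. Then $\hat w(t,\xi)\to0$ uniformly in $t$, and $f(s,\xi)\to\Phi_v(\chi(s)p')$ uniformly in $s$. The limit measure in \eqref{equi} gives no mass to a time slice. We therefore obtain, for each $t$,
\[
\hat Y(t,\xi)\longrightarrow\hat Y_h(t,\xi):=i\xi\cdot P_h(\xi)\int_0^te^{-(t-t')|\xi|^2}\hat\rho(t',\xi)\dd t',
\]
where
\[
P_h(\xi)=\sum_k\mu_k\int_0^1e^{-ihs\,v_k\cdot\xi}\,\Phi_{v_k}(\chi(s)p')\dd s .
\]
The convergence is uniform in $t$, because $\widehat{\D F}(\cdot,\xi)$ is Lipschitz uniformly in $\lambda$. By \eqref{dom} and dominated convergence, $Y\to Y_h$ in $L^\infty Z$.

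Finally, \eqref{amp} says that $P_h(0)=p$, so $|P_h(\xi)-p|\le Ch|\xi|$. Since $\rho\in C_0^\infty$, it follows that $\|Y_h-\D(p\rho)\|_{L^\infty Z}\le Ch$. This proves \eqref{E}.

\vskip2mm
\noindent{\bf Step 3. The exact solution.}
Let $U=\theta+w+E=\theta+\D(F-p\rho)$. By \eqref{forced} and \eqref{F},
\[
U=e^{t\Delta}\theta(0)+\D\big(p'\rho'-B(U,U)+G\big),
\]
where
\[
G=2B(\theta,w)+B(2\theta+2w+E,\,E)\in L^\infty(L^{6/5}\cap L^{3/2}).
\]
The norm of the second term in $L^\infty L^{6/5}$ is at most $C\|2\theta+2w+E\|_{L^\infty L^2}\|E\|_{L^\infty L^3}$.

For the first term we split $\R^2$ into the disc $|x-X(t)|\le\lambda^{-1/2}$ and its complement. The functions $\theta(t)$ and $m(D)\theta(t)$ range over compact subsets of $L^3$, so their $L^3$ norms over the disc tend to zero uniformly. The profiles $\Theta_{v_k}(\chi(s)p')$ range over a compact subset of $L^2$, so the $L^2$ norms of $w(t)$ and $m(D)w(t)$ over the complement tend to zero uniformly. Hence $B(\theta,w)\to0$ in $L^\infty L^{6/5}$ as $\lambda\to\infty$.

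By \eqref{E}, both $\|E\|_{L^\infty Z}$ and $\|G\|_{L^\infty L^{6/5}}$ are as small as we wish when $h$ is small and $\lambda$ is sufficiently large. We apply Lemma~\ref{lem:pert} with $U_1=\theta+E$, $U_2=w$ and $K=\|\theta\|_{L^\infty L^3}+1$, and obtain a solution $z$ of \eqref{zeq}. Then $\theta'=U+z$ is a solution with source $p'\rho'$, and $r=E+z$ satisfies \eqref{step}.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{thm:2}. }

\noindent{\bf Step 1. Uniqueness for odd $m$.}
We argue as in \cite{Mo}. Let $\theta,\tilde\theta$ be mild solutions with the same datum, and put $\psi=\theta-\tilde\theta$ and $f=\theta+\tilde\theta$. Then $\psi=-\D B(f,\psi)$. The Plancherel theorem and Young's inequality in time give
\[
\|\D F\|_{L^2(0,\delta;L^2)}\le C\min\big\{\|F\|_{L^2(0,\delta;\dot H^{-1})},\ \delta^{1/2}\|F\|_{L^2(0,\delta;L^2)}\big\}.
\]
Since $f\in C([0,T];L^2)$, a frequency cutoff splits it as $f=f_1+f_2$, where $\|f_1\|_{L^\infty L^2}\le\eta$ and $|f_2|+|m(D)f_2|\le C_\eta$. Theorem~\ref{thm:1} yields
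\[
\|\psi\|_{L^2(0,\delta;L^2)}\le C(\eta+C_\eta\delta^{1/2})\|\psi\|_{L^2(0,\delta;L^2)} .
\]
We take $\eta$ and then $\delta$ small, and conclude that $\psi=0$ on $[0,\delta]$. The same $\delta$ works on each subsequent interval, and (1) follows.

\vskip2mm
\noindent{\bf Step 2. The iteration.}
Suppose that $m$ is not odd. It suffices to construct $\theta$ on $[t_0,T]$ with datum $\bar\theta(t_0)$. After a translation in time, we may thus assume that $\bar\theta\in C([0,T];L^2\cap L^3)$.

Let $\sigma_n=2/(c_0n)$, so that $\sigma_n\le\sigma_{n+1}+c_0\sigma_{n+1}^2$ for all $n\ge1$. Fix a density $\rho\not\equiv0$ and a large integer $N$ with $\sigma_N\le\sigma_0$. Lemma~\ref{lem:pert}, with $U_1=\bar\theta$, $U_2=0$ and $G=-\sigma_Np_*\rho$, gives a solution $\theta_N=\bar\theta+z$ with source $\sigma_Np_*\rho$. It satisfies $\|z\|_{L^\infty\dot B^0_{2,1}}\le C/N$. We have $z\ne0$, because $p_*\cdot\nabla\rho\not\equiv0$. Choose $j_0$ such that
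\[
\beta:=\|\phi_{j_0}(D)z\|_{L^\infty L^2}>0,
\]
and note that $\beta\le C/N$.

Starting from $\rho_N=\rho$, we apply Proposition~\ref{prop} repeatedly. For $n\ge N$ we obtain densities $\rho_n$, solutions $\theta_n$ with source $\sigma_np_*\rho_n$ and datum $\bar\theta(0)$, and integers $l_N<l_{N+1}<\cdots$. They satisfy $\theta_{n+1}-\theta_n=w_n+r_n$, where
\[
\|r_n\|_{L^\infty\dot B^0_{2,1}}\le2^{-n-2}\beta,\qquad
\|\phi_j(D)w_n\|_{L^\infty L^2}\le C_*\sigma_n2^{-|j-l_n|/2}.
\]
We take $l_n$ so large that $C_*\sigma_n2^{-|j_0-l_n|/2}\le2^{-n-2}\beta$.

\vskip2mm
\noindent{\bf Step 3. The limit.}
The integers $l_n$ are distinct. Young's inequality for sequences therefore gives, for every $q>1$,
\[
\Big\|\sum_{n=n_1}^{n_2}w_n\Big\|_{L^\infty\dot B^0_{2,q}}\le C\Big(\sum_{n\ge n_1}\sigma_n^q\Big)^{1/q}\le C_q\,n_1^{-1+1/q}.
\]
Hence $\theta_n-\bar\theta$ converges in $C([0,T];\dot B^0_{2,q})$ for every $q>1$. In particular $\theta_n$ converges in $C([0,T];L^2)$ to a function $\theta$, and $\|\theta-\bar\theta\|_{L^\infty L^2}\le CN^{-1/2}$. This is at most $\varepsilon$ if $N$ is large.

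In $L^\infty L^1$ we have $B(\theta_n,\theta_n)\to B(\theta,\theta)$ and $\sigma_np_*\rho_n\to0$. Passing to the limit in \eqref{forced}, we see that $\theta$ is a mild solution of \eqref{eq} with datum $\bar\theta(0)$. Finally,
\[
\|\phi_{j_0}(D)(\theta-\bar\theta)\|_{L^\infty L^2}\ge\beta-\sum_{n\ge N}2^{-n-1}\beta\ge\frac\beta2,
\]
so $\theta\ne\bar\theta$. \hfill$\Box$

\vskip3mm
\noindent{\bf Proof of Corollary~\ref{cor}. }
For $q>1$ we apply Theorem~\ref{thm:2}~(2) with $\bar\theta=0$. For $q=1$ we use the estimate
\begin{equation}\label{prod}
\|B(f,\psi)\|_{\dot B^{s-1}_{2,\infty}}\le C\|f\|_{\dot B^s_{2,1}}\|\psi\|_{\dot B^0_{2,\infty}},\qquad0\le s<1,\quad f,\psi\in L^2 .
\end{equation}
Since $m(D)$ is bounded on these Besov spaces, it suffices to prove this for the product $f\psi$, with both norms on the right equal to one. Write $f_k=\phi_k(D)f$ and $\psi_k=\phi_k(D)\psi$. In $\|\phi_j(D)(f\psi)\|_{L^2}$, the two paraproducts contribute at most $C2^{(1-s)j}$, because
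\[
\sum_{k\le j}\|f_k\|_{L^\infty}\le C2^{(1-s)j},\qquad \sum_{k\le j}\|\psi_k\|_{L^\infty}\le C2^j .
\]
By Bernstein's inequality, the terms $f_k\psi_{k'}$ with $|k-k'|\le2$ contribute at most $C2^j\sum_{k\ge j-5}\|f_k\|_{L^2}\le C2^{(1-s)j}$. This proves \eqref{prod}. On each dyadic block the heat semigroup also gives
\[
\|\D F\|_{L^\infty(0,\delta;\dot B^0_{2,\infty})}\le C\delta^{s/2}\|F\|_{L^\infty(0,\delta;\dot B^{s-1}_{2,\infty})}.
\]
We now repeat Step 1 of the preceding proof in the norm of $L^\infty(0,\delta;\dot B^0_{2,\infty})$. We split $f$ so that $f_1$ is small in $L^\infty\dot B^0_{2,1}$ and $f_2\in L^\infty\dot B^{1/2}_{2,1}$, and we use $s=0$ for $f_1$ and $s=1/2$ for $f_2$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:3}}\label{sec:5}

We solve for the Fourier coefficients of the flux. Let
\[
Q(p)=(\log2)\int_{S^1}e(\omega)(\omega\cdot p)^2\dd\omega .
\]
By \eqref{cond}, a multiple $p_0\ne0$ of $p$ satisfies $Q(p_0)=p_0$. The matrix $M=DQ(p_0)$ has the eigenvalue $2$, so both of its eigenvalues are real. Fix $\gamma\in(3/2,2)$ that is not an eigenvalue.

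Let $1\le K\le A$ be constants to be chosen. In this section, $C$ and the implied constants are independent of $K$ and $A$. Put $\ell(\xi)=A+\log_2|\xi|$ and $\ell_j=A+j$ for $j\ge0$. For $f:\Z^2\setminus\{0\}\to\mathbb C^2$ with $f(-\xi)=\overline{f(\xi)}$, we write $f_j=\operatorname{Re}f(2^j,0)$. We denote by $[f]$ the least constant such that
\[
|f(\xi)-f(\xi')|\le\frac{[f]}{\ell(\xi)^2}\Big(\frac{|\xi-\xi'|}{|\xi|}\Big)^{1/2}
\quad\text{whenever }\ \tfrac12|\xi|\le|\xi'|\le2|\xi| .
\]
Let $\mathcal K$ be the set of those $f$ for which
\[
[f]\le K,\qquad y_j:=f_j-\frac{p_0}{\ell_j}\quad\text{satisfies}\quad|y_j|\le\ell_j^{-\gamma}\quad(j\ge0).
\]
Every $f\in\mathcal K$ satisfies $|f|\le C/\ell$. The set $\mathcal K$ is convex, it is compact for pointwise convergence, and it contains $p_0/\ell$ if $K$ is large. For $f\in\mathcal K$ define
\[
a(\xi)=-\frac{i\xi\cdot f(\xi)}{|\xi|^2},\qquad b(\xi)=m(\xi)a(\xi),\qquad\mathcal N(f)=a*b,
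\]
with $a(0)=0$ and $b(0)=0$. The real function $\theta=\sum_\xi a(\xi)e^{i\xi\cdot x}$ is nonzero, because $\ell(\xi)f(\xi)\to p_0$ as $|\xi|\to\infty$. It satisfies $\|\theta\|_{L^2}^2\le C/A$. If $f=\mathcal N(f)$ on $\Z^2\setminus\{0\}$, then $\theta$ is a stationary solution. It therefore suffices to find such an $f$ for all large $A$.

\vskip2mm
\noindent{\bf Step 1. Estimates of $\mathcal N$.}
Let $a^k=\phi_ka$ and $b^k=\phi_kb$ for $k\ge0$, and let $\delta_h$ denote the difference with step $h\in\Z^2$. Since $K\le A$,
\[
\|a^k\|_{\ell^1}\le C\frac{2^k}{\ell_k},\qquad
\|\delta_ha^k\|_{\ell^\infty}\le C\frac{(2^{-k}|h|)^{1/2}}{2^k\ell_k},
\]
and the same bounds hold for $b^k$. Let $n^k$ be the sum of $a^{k_1}*b^{k_2}$ over $\max\{k_1,k_2\}=k$. It is supported in $|\xi|\le2^{k+2}$. Letting $\delta_h$ act on the factor with the larger index, we obtain
\[
\|\delta_hn^k\|_{\ell^\infty}\le C(2^{-k}|h|)^{1/2}\ell_k^{-2}.
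\]
Summing over $k\ge\log_2|\xi|-3$, we find
\begin{equation}\label{N1}
[\mathcal N(f)]\le C_1,
\end{equation}
with $C_1$ independent of $K$ and $A$. The same bound with $h=(2^j,0)$ gives
\[
\mathcal N(f)(2^j,0)=\sum_{k\ge j-2}n^k(0)+O(\ell_j^{-2})
=\sum_{|\xi|\ge2^j}e(\xi)|a(\xi)|^2+O(\ell_j^{-2}).
\]
On the shell $2^k\le|\xi|<2^{k+1}$ we have $f(\xi)=f_k+O(K\ell_k^{-2})$. Comparing the lattice sum with an integral, we see that this shell contributes
\[
Q(f_k)+O(K\ell_k^{-3}+2^{-k}\ell_k^{-2}).
\]
Moreover $Q(f_k)=p_0\ell_k^{-2}+\ell_k^{-1}My_k+O(\ell_k^{-3})$, because $\gamma>3/2$. Summing over $k\ge j$, we arrive at
\begin{equation}\label{N2}
\mathcal N(f)_j=\frac{p_0}{\ell_j}+(Hy)_j+g_j,\qquad
(Hy)_j:=\sum_{k\ge j}\frac{My_k}{\ell_k},\qquad|g_j|\le CK\ell_j^{-2}.
\end{equation}

\vskip2mm
\noindent{\bf Step 2. A right inverse of $1-H$.}
Let $\|g\|_\gamma=\sup_j\ell_j^\gamma|g_j|$. The sequence $y'=g+z$ solves $(1-H)y'=g$ provided that $z_j\to0$ and
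\[
z_{j+1}=(1-\ell_j^{-1}M)z_j-\ell_j^{-1}Mg_j .
\]
We put $M$ in triangular form and solve two scalar equations in turn. Each has the form $z_{j+1}=(1-\mu/\ell_j)z_j+c_j$, where $\mu$ is an eigenvalue of $M$ and $|c_j|\le C\|g\|_\gamma\ell_j^{-1-\gamma}$. For large $A$,
\[
\prod_{k\le i<j}(1-\mu/\ell_i)\simeq(\ell_k/\ell_j)^\mu .
\]
If $\mu>\gamma$ we solve forward from $z_0=0$, and if $\mu<\gamma$ we solve backward from infinity. In both cases $|z_j|\le C\|g\|_\gamma\ell_j^{-\gamma}$. This defines a linear right inverse $R$ of $1-H$ with $\|Rg\|_\gamma\le C\|g\|_\gamma$.

\vskip2mm
\noindent{\bf Step 3. The fixed point.}
For $f\in\mathcal K$, let $g$ be given by \eqref{N2}, and put $y'=Rg$. Let $c(\xi)$ be the radial function that is piecewise linear in $\log_2|\xi|$ and equals $(H(y'-y))_j$ at $|\xi|=2^j$. We define
\[
\Psi(f)=\mathcal N(f)+c .
\]
By \eqref{N2} and $(1-H)y'=g$, we have $\Psi(f)_j=p_0/\ell_j+y_j'$.

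Fix $K\ge C_1+1$ so large that $\mathcal K$ is not empty. If $A$ is large, then
\[
\|y'\|_\gamma\le CKA^{\gamma-2}\le1,\qquad
[c]\le C\sup_j\ell_j|y_j'-y_j|\le CA^{1-\gamma}\le1 .
\]
Together with \eqref{N1}, this shows that $\Psi$ maps $\mathcal K$ into itself. All the series defining $\Psi$ converge uniformly on $\mathcal K$, so $\Psi$ is continuous for pointwise convergence. By the Schauder--Tychonoff theorem it has a fixed point $f$. For this $f$ we have $y'=y$. Hence $c=0$ and $f=\mathcal N(f)$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BCK} E. Bru\`e, M. Colombo and A. Kumar, \emph{Flexibility of two-dimensional Euler flows with integrable vorticity}, arXiv:2408.07934.

\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019), 101--144.

\bibitem{CL} A. Cheskidov and X. Luo, \emph{$L^2$-critical nonuniqueness for the 2D Navier--Stokes equations}, Ann. PDE 9 (2023); arXiv:2105.12117.

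\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{CFG} D. C\'ordoba, D. Faraco and F. Gancedo, \emph{Lack of uniqueness for weak solutions of the incompressible porous media equation}, Arch. Ration. Mech. Anal. 200 (2011), 725--746.

\bibitem{Fu} M. Fujii, \emph{Sharp non-uniqueness for the Navier--Stokes equations in scaling critical spaces}, arXiv:2602.19846.

\bibitem{FLT} G. Furioli, P.-G. Lemari\'e-Rieusset and E. Terraneo, \emph{Sur l'unicit\'e dans $L^3(\R^3)$ des solutions ``mild'' des \'equations de Navier--Stokes}, C. R. Acad. Sci. Paris S\'er. I 325 (1997), 1253--1256.

\bibitem{Gi} N. Gismondi, \emph{Nontrivial integrable weak stationary solutions to active scalar equations with non-odd drift}, arXiv:2601.14592.

\bibitem{IV} P. Isett and V. Vicol, \emph{H\"older continuous solutions of active scalar equations}, Ann. PDE 1 (2015).

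\bibitem{Iw} T. Iwabuchi, \emph{The derivative structure for a quadratic nonlinearity and uniqueness for SQG}, arXiv preprint, September 2024.

\bibitem{IU} T. Iwabuchi and R. Ueda, \emph{Remark on the uniqueness of the mild solution of SQG equation}, Partial Differ. Equ. Appl. 5 (2024).

\bibitem{Ka} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.

\bibitem{LR} P.-G. Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Uniqueness of mild solutions of the Navier--Stokes system in $L^N$}, Comm. Partial Differential Equations 26 (2001), 2211--2226.

\bibitem{Ma} F. Marchand, \emph{Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$}, Comm. Math. Phys. 277 (2008), 45--67.

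\bibitem{Mo} S. Monniaux, \emph{Uniqueness of mild solutions of the Navier--Stokes equation and maximal $L^p$-regularity}, C. R. Acad. Sci. Paris S\'er. I 328 (1999), 663--668.

\bibitem{NS} W.-M. Ni and P. Sacks, \emph{Singular behavior in nonlinear parabolic equations}, Trans. Amer. Math. Soc. 287 (1985), 657--671.

\bibitem{Ra} A. F. Radu, \emph{Uniqueness in Lorentz spaces of the 2d Navier--Stokes equation}, arXiv:2603.02354.

\bibitem{Sh} R. Shvydkoy, \emph{Convex integration for a class of active scalar equations}, J. Amer. Math. Soc. 24 (2011), 1159--1174.

\bibitem{Te} E. Terraneo, \emph{Non-uniqueness for a critical non-linear heat equation}, Comm. Partial Differential Equations 27 (2002), 185--218.

\bibitem{FE} \emph{On uniqueness and non-uniqueness of weak solutions to the 2D Navier--Stokes equations with finite energy}, preprint, arXiv:2612.35154.

\end{thebibliography}

\end{document}
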